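\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}

\begin{document}

\title{Percolation with constant freezing on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{percolation with constant freezing} (\emph{PCF}), edges open at rate $1$ and every cluster stops growing at rate $\alpha$, whatever its size. Mottram constructed the infinite volume process on amenable vertex transitive graphs and on trees, and asked whether it can be defined on every graph. We show that it cannot. For every $\alpha>0$ there is a planar Cayley graph of a free group on which PCF on balls does not converge, so the amenability hypothesis cannot be removed. There is also a planar graph of bounded degree on which no process at all has the required transition rates. In the other direction, we construct the process for every $\alpha$ on all locally finite graphs of tree-width at most $2$, which is best possible, and on every locally finite graph when $\alpha>1/p_c-1$.
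\end{abstract}

\paragraph{AMS Subject Classification:} Primary: 60K35; Secondary: 82C43.

\section{Introduction}

Take a finite graph with all edges closed and all vertices warm, and fix $\alpha>0$. Let each edge with two warm ends open at rate $1$, and let each open cluster freeze as a whole at rate $\alpha$. This is \emph{percolation with constant freezing} (\emph{PCF}). It was proposed in the mean field setting by Ben-Naim and Krapivsky \cite{BK}, and studied on other graphs by Mottram \cite{M}. The freezing rule is not local, so it is unclear whether it makes sense on an infinite graph. That question is the subject of this paper. All our graphs are countable and locally finite.

\subsection{Existence of an infinite volume limit}

One can ask for a \emph{local limit}, meaning that PCF on finite subgraphs converges along every exhaustion of the graph. One can also ask for a \emph{PCF process}, meaning any process with the stated transition rates. Both notions are defined in Section~\ref{sec:tools}.

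The main theorem of \cite{M}, Theorem 1.1 there, states that the local limit exists for every $\alpha>0$ on every amenable vertex transitive graph. The same paper treats trees, and asks in its Section 1.4 whether the process can be defined on a wider class of graphs, or on all of them. We know of no later progress on this question. Our first result provides a wider class. Recall that a \emph{block} is a maximal connected subgraph with no cut vertex of its own.

\begin{theorem}\label{thm:exist}
Let $\alpha>0$. PCF has a local limit on a connected graph $G$ if and only if it has one on every block of $G$. Suppose that every block either
\begin{enumerate}
\item[(a)] has tree-width at most $2$, or
\item[(b)] almost surely has no infinite cluster in Bernoulli bond percolation with parameter $1/(1+\alpha)$.
\end{enumerate}
Then the local limit exists, is invariant under the automorphisms of $G$, and is a PCF process.
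\end{theorem}

Case (a) includes trees, and also $2$-connected nonamenable transitive graphs such as the product of a regular tree with an edge. The first assertion extends Mottram's theorem to all graphs whose blocks are each amenable and vertex transitive, or of type (a) or (b). An example is the usual Cayley graph of $\ZZ^2*\ZZ^3$.\footnote{This consequence is our only use of \cite[Theorem 1.1]{M}. Its proof in the arXiv version treats as translation invariant a lower limit defined from a fixed enumeration of the vertices. We have not been able to verify that step, and none of our numbered results depends on it.}

The natural hope is that amenability can be dropped altogether. This is false, even for the exhaustion by balls.

\begin{theorem}\label{thm:cayley}
For every $\alpha>0$ there is a planar Cayley graph of a finitely generated free group, with an edge $e$, such that the probability that $e$ eventually opens in PCF on the ball of radius $R$ does not converge as $R\to\infty$. There is also such a Cayley graph of tree-width $3$ on which this probability fails to converge along some exhaustion.
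\end{theorem}

In particular the bound on tree-width in Theorem~\ref{thm:exist} is optimal. Failure of convergence leaves open the possibility of building the process in some other way. Our last theorem rules this out for general graphs.

\begin{theorem}\label{thm:none}
For every $\alpha>0$ there is a connected, planar, amenable graph of bounded degree on which no PCF process of rate $\alpha$ exists.
\end{theorem}

No invariance, Markov property or measurability with respect to given clocks is assumed of the process. The closest earlier result concerns Aldous's frozen percolation \cite{A}, where a cluster freezes on becoming infinite. Benjamini and Schramm observed that this process does not exist on $\ZZ^2$; see \cite[Section 3]{BT}. Their argument relies on freezing being instantaneous. In PCF a given cluster is unlikely to freeze in a short time, and a different mechanism is needed.

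The mechanism is that an extra connection can do harm, much as in Braess's paradox \cite{B}. Two vertices on parallel routes offer two chances of getting through, but once they are joined they freeze together and offer only one. We amplify this effect by series and parallel composition, following Moore and Shannon \cite{MS}. For Theorem~\ref{thm:none} we then nest infinitely many networks, the deeper ones acting earlier. Each is crossed in any case, but is crossed by its own edges only if some deeper network was not crossed. As in Yablo's paradox \cite{Y}, these requirements are inconsistent.

\subsection{The sub-critical regime}

Case (b) of Theorem~\ref{thm:exist} comes from a comparison with Bernoulli percolation.

\begin{proposition}\label{prop:sub}
Suppose that Bernoulli bond percolation on $G$ with parameter $1/(1+\alpha)$ almost surely has no infinite cluster. Then PCF has a local limit on $G$, this limit is the only PCF process, and its final clusters are almost surely finite.
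\end{proposition}

This applies whenever $\alpha>1/p_c-1$, which is the exact critical rate on regular trees \cite[Section 4]{M}. On $\ZZ^2$ it applies for all $\alpha\ge1$; the bound in \cite{M} is about $20$, and simulations there suggest a critical rate near $0.55$. The proposition also shows that the bounded degree graphs in Theorems~\ref{thm:cayley} and~\ref{thm:none} have to depend on $\alpha$.

\subsection{Open problems}

\paragraph{Transitive graphs}
The graph of Theorem~\ref{thm:none} is not transitive. We do not know whether every vertex transitive graph carries some PCF process.

\paragraph{Particular graphs}
Does the local limit exist for small $\alpha$ on tessellations of the hyperbolic plane, or on the product of a tree with $\ZZ$? We also leave open Mottram's conjecture that infinite clusters form on $\ZZ^d$, $d\ge2$, when $\alpha$ is small.

\section{Constructing PCF}\label{sec:tools}

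A configuration on $G=(V,E)$ is an element $\eta$ of $\{\text{warm},\text{frozen}\}^V\times\{\text{closed},\text{open}\}^E$. Its \emph{clusters} are the components, finite or infinite, of the graph of open edges. We write $\eta^e$ for the result of opening $e$, and $\eta_C$ for the result of freezing the cluster $C$. For a local function $f$, that is, one depending on finitely many coordinates, put
\[
\mathcal Lf(\eta)=\sum_{e\text{ with two warm ends}}\big(f(\eta^e)-f(\eta)\big)+\alpha\sum_{\text{clusters }C}\big(f(\eta_C)-f(\eta)\big).
\]

\begin{definition}[PCF process]
A \emph{PCF process} is a c\`adl\`ag process $(\eta^t)_{t\ge0}$, adapted to some filtration and started with all vertices warm and all edges closed, such that $f(\eta^t)-\int_0^t\mathcal Lf(\eta^s)\,\dd s$ is a martingale for every local $f$.
\end{definition}

On a finite graph $H$ this defines a Markov chain, whose law we call $\mu_H$.

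\begin{definition}[Local limit]
An \emph{exhaustion} of $G$ is an increasing sequence of finite subgraphs $G_n$ with union $G$. PCF has a \emph{local limit} if, for every exhaustion and every finite subgraph $\Lambda$, the law under $\mu_{G_n}$ of the whole trajectory on $\Lambda$ converges in total variation.
\end{definition}

Interlacing two exhaustions shows that they give the same limit. A local limit is therefore invariant under automorphisms.

\subsection{An algorithm for PCF}

The following description of $\mu_H$ is taken from \cite[Section 2.1]{M}.

\begin{algorithm}\label{alg}
Enumerate the vertices, and call the first vertex of a cluster its \emph{leader}. Give the vertices and edges independent clocks, which ring once, at times $X_v\sim\mathrm{Exp}(\alpha)$ and $X_e\sim\mathrm{Exp}(1)$. When the clock of a closed edge rings, the edge opens if both its ends are warm. When the clock of the leader of a warm cluster rings, the cluster freezes. Nothing else happens.
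\end{algorithm}

On a finite graph this gives $\mu_H$ for every enumeration. On an infinite graph the rules need not determine a process, but every PCF process obeys them.

\begin{lemma}\label{lem:clocks}
Let $\eta$ be a PCF process on $G$. Fix an enumeration of the vertices and a time $s\ge0$. We can enlarge the probability space and the filtration, keeping $\eta$ a PCF process, so that after time $s$ it obeys Algorithm~\ref{alg} with clocks ringing at stopping times $s+X_x$. The $X_x$, $x\in V\cup E$, have the stated exponential laws and are independent of each other and of the past at time $s$.
\end{lemma}

\begin{proof}
On any finite set of coordinates, $\eta$ is a jump process with the intensities prescribed by $\mathcal L$. Hence, almost surely, an edge opens only when its ends are warm and never at the same time as another change. Also, when a vertex freezes, the vertices that freeze with it are exactly those of its cluster just before that time.

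Let $Z_x(t)$ indicate that $x$ has changed state by time $t$. Let $I_e(t)$ indicate that $e$ is closed with warm ends in $\eta^{t-}$, and $I_v(t)$ that $v$ is a warm leader in $\eta^{t-}$. These indicators are predictable and nonincreasing. Adjoin independent Poisson processes $P_v$ of rate $\alpha$ and $P_e$ of rate $1$, and set
\[
N_x(t)=\int_{(s,t]}I_x\,\dd Z_x+\int_{(s,t]}(1-I_x)\,\dd P_x .
\]
The $N_x$ have constant intensities and no common jumps. By Watanabe's theorem \cite[Chapter II]{Br}, counting processes with these two properties are independent Poisson processes, independent of the past. Let $s+X_x$ be the first jump time of $N_x$.
\end{proof}

\begin{lemma}[Cut vertices]\label{lem:cut}
On a finite graph the freezing time of each vertex is $\mathrm{Exp}(\alpha)$. Suppose that the finite graphs $H_1,H_2$ share only a vertex $z$. Under $\mu_{H_1\cup H_2}$ the processes on $H_1$ and $H_2$ have laws $\mu_{H_1}$ and $\mu_{H_2}$, and are conditionally independent given the freezing time of $z$.
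\end{lemma}

\begin{proof}
For the first claim, enumerate the given vertex first. For the second, enumerate $H_1$ first. The process on $H_1$ is then the algorithm on $H_1$. The process on $H_2$ is the algorithm on $H_2$, with $z$ first and with $X_z$ replaced by the freezing time of $z$ in $H_1$.
\end{proof}

\subsection{Networks}

\begin{definition}[Connection time]
A \emph{network} $N$ is a finite graph with two distinguished vertices, its \emph{terminals}. Run Algorithm~\ref{alg} on $N$, but never freeze a cluster that contains a terminal. Let $\tau(N)\in(0,\infty]$ be the time at which the terminals become connected, and put
\[
F_N(t)=\pr(\tau(N)\le t),\qquad \pi(N)=\pr(\tau(N)<\infty),\qquad m_N(t)=\ex\big[\ee^{-\alpha\tau(N)};\,\tau(N)\le t\big].
\]
\end{definition}

\begin{lemma}[Substitution]\label{lem:subst}
Let $G$ be obtained from a multigraph $K$ by replacing each edge $e$ with a network $N_e$. Enumerate the interior vertices of each network after its terminals. Consider a process on $G$ obeying Algorithm~\ref{alg}, and call $e$ open when its ends are joined by an open path in $N_e$. The resulting process on $K$ obeys the same rules, with edge clocks $\tau(N_e)$. These are independent of each other and of the clocks of the vertices of $K$.
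\end{lemma}

\begin{proof}
A cluster containing a vertex of $K$ has its leader in $K$. Until one of its terminals freezes, $N_e$ evolves as in the definition of $\tau(N_e)$, which uses only the clocks of its edges and interior vertices. After that the cluster of this terminal cannot change, so $e$ cannot open.
\end{proof}

Write $N_1\parallel N_2$ and $N_1\cdot N_2$ for parallel and series composition. Let $\tau_i=\tau(N_i)$, and let $X$ be the clock of the middle vertex of $N_1\cdot N_2$. Substitution gives
\begin{equation}\label{eq:sp}
\tau(N_1\parallel N_2)=\tau_1\wedge\tau_2,\qquad
\tau(N_1\cdot N_2)=\begin{cases}\tau_1\vee\tau_2&\text{if }X>\tau_1\wedge\tau_2,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
In particular
\begin{equation}\label{eq:series}
\ee^{-\alpha t}F_{N_1}(t)F_{N_2}(t)\le F_{N_1\cdot N_2}(t)\le F_{N_1}(t)F_{N_2}(t),\qquad m_{N_1\cdot N_2}(t)=m_{N_1}(t)m_{N_2}(t).
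\end{equation}

\begin{lemma}\label{lem:edge}
Let $e=xy$ be an edge of a finite graph $H$, and let $\tau$ be the connection time of $H-e$ with terminals $x,y$. Then
\[
\mu_H(e\text{ eventually opens})=\frac1{1+2\alpha}+\frac{\alpha}{(1+\alpha)(1+2\alpha)}\,\ex\,\ee^{-(1+2\alpha)\tau}.
\]
\end{lemma}

\begin{proof}
Enumerate $x$ first and $y$ second. Then $e$ opens exactly when $X_x>X_e$ and $X_y>X_e\wedge\tau$. Given $\tau$, this has probability $\int_0^\infty\ee^{-(1+\alpha)t-\alpha(t\wedge\tau)}\,\dd t$.
\end{proof}

We shall need networks of bounded degree that connect at a prescribed time. Let $D(d,0,\ell)$ be a path of length $\ell$. Let $D(d,h+1,\ell)$ consist of $d$ parallel copies of the branch $(\text{edge})\cdot D(d,h,\ell)\cdot(\text{edge})$. The degrees in $D(d,h,\ell)$ are at most $d+1$. Its terminals are at distance $2h+\ell$, which we call its \emph{length}, and every vertex lies on a shortest path between them.

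\begin{lemma}[Timed networks]\label{lem:timed}
Given $t_*>0$ and $\varepsilon\in(0,1)$, there is $d$ such that the following hold for every $t\in[t_*,2t_*]$.
\begin{enumerate}
\item[(a)] There are networks $D=D(d,h,\ell)$ of every sufficiently large length with $F_D(t)\ge1-\varepsilon$.
\item[(b)] For every $\delta\in(0,t)$ and all sufficiently large $\ell$, some $D=D(d,h,\ell)$ has $F_D(t)\ge1-\varepsilon$ and $F_D(t-\delta)\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_j=F_{D(d,j,\ell)}(t)>0$ and $m_j=m_{D(d,j,\ell)}$. By \eqref{eq:series}, a branch of $D(d,j+1,\ell)$ connects by time $t$ with probability between $bF_j$ and $F_j$, where $b=\ee^{-4\alpha t_*}(1-\ee^{-t_*})^2$. Choose $d$ so that $1-\ee^{-bdx}\ge\min(2x,1-\varepsilon)$ on $[0,1]$. Then $F_{j+1}\ge\min(2F_j,1-\varepsilon)$. Taking $\ell\in\{1,2\}$ proves (a).

For (b), let $h$ be the least index with $F_h\ge1-\varepsilon$. Then $F_{h-1-i}\le2^{-i}(1-\varepsilon)$ for $0\le i<h$, so
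\[
\prod_{j<h}(1-F_j)\ge\varepsilon\prod_{i\ge1}(1-2^{-i})\ge\varepsilon/4 .
\]
For a single edge, $m(s)$ equals $p(s)=(1-\ee^{-(1+\alpha)s})/(1+\alpha)$, the function that appears in Mottram's time change on trees. Thus $m_0(s)=p(s)^\ell$. Summing over the branches gives the first inequality below, and restricting to the event that exactly one branch connects by time $t$ gives the second:
\[
m_{j+1}(t-\delta)\le d\,p(t)^2m_j(t-\delta),\qquad m_{j+1}(t)\ge d\,p(t)^2m_j(t)(1-F_j)^{d}.
\]
Since $m_h(t)\le1$, we obtain
\[
F_{D(d,h,\ell)}(t-\delta)\le\ee^{\alpha t}\,\frac{m_h(t-\delta)}{m_h(t)}\le\ee^{\alpha t}\Big(\frac4\varepsilon\Big)^d\Big(\frac{p(t-\delta)}{p(t)}\Big)^{\ell},
\]
which tends to $0$ as $\ell\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}

To identify a local limit as a PCF process, we must check that connecting paths do not escape to infinity. We shall verify that for all vertices $x,y$ and all $t$,
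\begin{equation}\label{eq:tight}
\lim_{r\to\infty}\limsup_{n\to\infty}\mu_{G_n}\big(\text{at time $t$, $x$ and $y$ are warm and connected, but not connected in }G_r\big)=0 .
\end{equation}
This is enough. Indeed, for local $f$ let $\mathcal L_rf$ be the local function obtained from $\mathcal Lf$ by computing clusters in $G_r$. Let $s<t$, and let $g$ be a bounded function of the trajectory of finitely many coordinates up to time $s$. By \eqref{eq:tight}, the $\mu_{G_n}$-expectation of
\[
g\cdot\Big(f(\eta^t)-f(\eta^s)-\int_s^t\mathcal L_rf(\eta^u)\,\dd u\Big)
\]
tends to $0$ when $n\to\infty$ and then $r\to\infty$. Since $\mathcal L_rf\to\mathcal Lf$ pointwise and boundedly, the local limit has the martingale property.

\subsection{Comparison with Bernoulli percolation}

For a finite subgraph $H\subseteq G$, let $\partial H$ be the set of its vertices that meet an edge of $G$ outside $H$. In Mottram's \emph{warm PCF} on $H$, clusters meeting $\partial H$ never freeze. We bound this process by comparing pivotal edges with pivotal vertices, in the spirit of \cite{AG}.

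\begin{lemma}\label{lem:compare}
The probability that a vertex $o$ is ever connected to $\partial H$ in warm PCF is at most the probability that it is connected to $\partial H$ in Bernoulli bond percolation on $H$ with parameter $p=1/(1+\alpha)$.
\end{lemma}

\begin{proof}
Given a state $\zeta$, delete the frozen clusters, contract all clusters meeting $\partial H$ to one vertex $\partial$, and contract every other cluster to a vertex of its own. Let $U(\zeta)$ be the probability that $o\leftrightarrow\partial$ in Bernoulli percolation with parameter $p$ on this multigraph, with $U=0$ if $o$ is frozen.

Opening an edge $e$ increases $U$ by
\[
\pr_p(e\text{ is closed and pivotal})=\alpha\,\pr_p(e\text{ is open and pivotal}).
\]
Freezing a cluster $C\ne\partial$ decreases $U$ by the probability that $o\leftrightarrow\partial$ and every open path from $o$ to $\partial$ contains $C$. On the event $o\leftrightarrow\partial$, fix a simple open path from $o$ to $\partial$. Sending each pivotal edge to its first endpoint along this path is an injection into the set of such $C$. The total drift of $U$ is therefore nonpositive. So $U$ is a supermartingale, and it equals $1$ once $o$ is connected to $\partial H$.
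\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Use the same clocks for warm PCF on $G_r$ and for PCF on $G_n$, $n\ge r$. As observed in \cite{M}, a cluster of the warm process that avoids $\partial G_r$ is also a cluster of the other process, with the same open edges and in the same state. This follows by induction over the clocks of $G_r$, since all edges meeting such a cluster lie in $G_r$, and its leader is the same in both processes. By Lemma~\ref{lem:clocks} the same holds with any PCF process on $G$ in place of PCF on $G_n$.

By Lemma~\ref{lem:compare}, the probability that a fixed finite subgraph $\Lambda$ is ever connected to $\partial G_r$ in the warm process tends to $0$ as $r\to\infty$. Off that event all the processes agree on the clusters meeting $\Lambda$, and these clusters stay in $G_r$. This proves convergence, \eqref{eq:tight}, uniqueness and finiteness.
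\end{proof}

\subsection{Graphs of tree-width two}

A graph has \emph{tree-width} at most $k$ if there is a family of vertex sets of size at most $k+1$, called bags and indexed by a tree, such that each edge lies in a bag and the bags containing a given vertex form a nonempty subtree. A graph of tree-width at most $2$ has no $K_4$ minor. On such graphs extra edges do no harm.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $N'\subseteq N$ be networks with terminals $x,y$, where $N+xy$ has no $K_4$ minor. In the process defining $\tau(N)$, let $\sigma$ be the first time at which $x$ and $y$ are joined by an open path in $N'$. Then
\[
F_N(t)\ge\pr(\sigma\le t)\ge F_{N'}(t).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\tau(N)\le\sigma$. The parts of $N$ lying on no simple path from $x$ to $y$ are each attached to the rest by at most one vertex, and have no effect if enumerated last. We discard them. By Duffin's theorem \cite{D}, what remains, if anything, is built from single edges by series and parallel composition.

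We use induction on this construction. The cases of a single edge and of parallel composition are immediate. For series composition, with the obvious notation, \eqref{eq:sp} gives
\[
\pr(\sigma\le t)=\ex\big[\ee^{-\alpha(\tau_1\wedge\tau_2)};\,\sigma_1\vee\sigma_2\le t\big]\ge\ex\big[\ee^{-\alpha(\sigma_1\wedge\sigma_2)};\,\sigma_1\vee\sigma_2\le t\big].
\]
The last integrand is nonincreasing in the independent variables $\sigma_1,\sigma_2$. By induction, replacing $\sigma_i$ with $\tau(N_i')$ can only lower the expectation, and the result is $F_{N'}(t)$.
\end{proof}

Now let $G$ be connected with tree-width at most $2$, and let $\Lambda$ be finite. We may assume that adjacent bags are distinct, so that they share at most two vertices. Let $A\supseteq V(\Lambda)$ be the union of the bags in a finite subtree. Each component of $G-A$ has at most two neighbours in $A$, and these lie in a common bag. By Lemma~\ref{lem:cut} we may discard the components with one neighbour. For $x,y\in A$, let $N_{xy}$ consist of the components with neighbours $x$ and $y$, together with their edges to $x$ and $y$. Then $N_{xy}+xy$ has tree-width at most $2$.

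For large $n$, Lemma~\ref{lem:subst} expresses PCF on $G_n$, restricted to the induced graph $G[A]$, in terms of the clocks of $G[A]$ and the independent times $\tau^n_{xy}=\tau(N_{xy}\cap G_n)$. By Lemma~\ref{lem:mono} we may couple these times so that each is nonincreasing in $n$. The process on $G[A]$ depends on them only through which of the inequalities $\tau^n_{xy}<X_v$, $v\in A$, hold. These inequalities are eventually constant in $n$, so the law on $\Lambda$ converges in total variation.

For two vertices of $A$ and large $r$, the event in \eqref{eq:tight} requires some $N_{xy}\cap G_n$ with warm terminals to be crossed by time $t$, but not within $G_r$. By Lemma~\ref{lem:mono} this has probability at most
\[
\sum_{\{x,y\}\subseteq A}\big(F_{N_{xy}\cap G_n}(t)-F_{N_{xy}\cap G_r}(t)\big).
\]
Each of these finitely many sequences is monotone and bounded, so \eqref{eq:tight} follows.

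\subsection{Gluing the blocks}

Let $\Lambda$ be finite and connected. Its edges lie in finitely many blocks $B_1,\dots,B_k$, which we order so that each meets the union of the earlier ones in a single vertex of $\Lambda$. By Lemma~\ref{lem:cut}, the process on $\Lambda$ under $\mu_{G_n}$ can be sampled block by block. In $B_i$ we use $\mu_{G_n\cap B_i}$, conditioned on the freezing time of the vertex of attachment. That time is $\mathrm{Exp}(\alpha)$ for every $n$, so convergence in total variation on each $\Lambda\cap B_i$ implies convergence on $\Lambda$. The converse follows from the same lemma, because every exhaustion of a block extends to one of $G$.

Two vertices are connected exactly when each of the finitely many blocks between them is crossed. So \eqref{eq:tight} also passes from the blocks to $G$. This proves Theorem~\ref{thm:exist}. \qed

\section{Proof of Theorem \ref{thm:cayley}}

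We first build a network whose chance of connecting rises greatly when certain parts of it are cut. We then place copies of it in a graph that carries this difference from the boundary of a ball to its centre.

Put $q=\ee^{-\alpha}$ and $c=\ee^{-7\alpha}/128$, and for an integer $k$ let
\[
s=2q^{2k-1},\qquad s'=\tfrac12q^{k-1}(2q-q^2)^k,\qquad M=\lfloor1/(8s)\rfloor .
\]
As $k\to\infty$ we have $s\to0$ and $s'/s=(2-q)^k/4\to\infty$. We can therefore fix $k$ with
\begin{equation}\label{eq:k}
48s\le c\,\ee^{-(1+2\alpha)},\qquad cMs'\ge4 .
\end{equation}

\subsection{A network with harmful edges}

Take vertices $z_0,\dots,z_k$, with terminals $z_0$ and $z_k$, and further vertices $a_i,b_i$ for $1\le i\le k$. Join each of $a_i,b_i$ to each of $z_{i-1},z_i$ by a copy of a network $W$, and call the result $S'$. Let $S$ be obtained from $S'$ by also joining each $a_i$ to $b_i$ with a copy of a network $Z$, called a \emph{bridge}.

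\begin{lemma}\label{lem:seed}
There are $\delta>0$ and a timed network $W$ such that $F_{S'}(1)\ge s'$, and such that $\pi(S)\le s$ whenever $F_Z(\delta)\ge1-\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:timed}(b), choose $W$ with $\pr(1-\delta<\tau(W)\le1)\ge1-2\delta$. Outside an event of probability $O(\delta)$, all bridges have connection time at most $\delta$, all copies of $W$ have connection time in $(1-\delta,1]$, and no clock of a vertex $z_i,a_i,b_i$ rings in $[0,\delta]\cup[1-\delta,1]$.

In that case $S'$ connects by time $1$ if the clocks of $z_1,\dots,z_{k-1}$, and at least one clock in each pair $\{a_i,b_i\}$, exceed $1$. This has probability $2s'$. On the other hand, $S$ connects only if the clocks of $z_1,\dots,z_{k-1}$ and of the first vertex of each pair all exceed $1$. This has probability $s/2$. Take $\delta$ small.
\end{proof}

\subsection{A quasi-transitive example}

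Let $\rho$ be the diameter of $S'$, and let $u\ge2\rho$ be a large integer. Using Lemma~\ref{lem:timed}(a), we choose three networks.
\begin{itemize}
\item The bridge $Z$ is a timed network of length $12u$ with $F_Z(\delta)\ge1-\delta$.
\item A \emph{link} is $L=(\text{edge})\cdot D$, where $D$ is a timed network of length $8u-1$ with $F_D(1)\ge\frac12$. By \eqref{eq:series}, $F_L(1)\ge\ee^{-\alpha}/4$.
\item A \emph{chord} is a path of length $8u$. Write $\chi=\pi(\text{chord})$.
\end{itemize}
An interior vertex of a chord freezes before either of its edges rings with probability $\alpha/(2+\alpha)$, independently for alternate vertices. So we may fix $u$ with $6M\chi\le s$.

Let $\Gamma$ be the free product of $M+1$ groups of order $3$, with generators $\theta_0,\dots,\theta_M$. For each $g\in\Gamma$ take a copy $S_g$ of $S$, with terminals $x_g,y_g$. For each $g$ and $i$, add a link from $y_g$ to $x_{g\theta_i}$, a chord from $x_g$ to $x_{g\theta_i}$, and a chord from $y_g$ to $y_{g\theta_i}$. Call this graph $B$. Each coset $g\langle\theta_i\rangle$ gives a \emph{cell}: a hexagon of alternating links and copies of $S$, with six chords that make it an octahedron. Each $S_g$ lies in $M+1$ cells, and the cells are arranged in a tree.

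Consider balls about $o=x_1$, where $1$ is the identity of $\Gamma$. Say that $S_g$ has \emph{depth} $j$ if $g$ has word length $j$ in the $\theta_i^{\pm1}$. A path from $o$ to a copy of depth $j$ traverses at least $j$ links or chords. Following the chords, we see that its terminals are at distance between $8uj$ and $8uj+\rho$ from $o$. This has two consequences.
\begin{itemize}
\item The ball of radius $8uj+7u$ contains all copies of $S$ of depth at most $j$ and all links and chords between them. It meets no deeper copy.
\item The same is true of the ball of radius $8uj+5u$, except that every bridge of depth $j$ is cut in the middle.
\end{itemize}
The remnants of a severed bridge, link or chord hang from single vertices, so we discard them by Lemma~\ref{lem:cut}.

For a network $N$, let $C(N)$ be $L\cdot N\cdot L\cdot N\cdot L$ with the six chords of a cell added. Put $N_0=S$, and let $N_{j+1}$ be the parallel composition of $S$ with $M$ copies of $C(N_j)$. Define $N_j'$ by the same recursion from $N_0'=S'$. With probability at least $1-6\chi\ge\frac12$, independently of everything else, all six chords of a cell have infinite connection time. Hence Lemma~\ref{lem:subst} and \eqref{eq:series} give
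\[
\pi(C(N))\le\pi(N)^2+6\chi,\qquad F_{C(N)}(1)\ge\tfrac12\,\ee^{-4\alpha}\big(\ee^{-\alpha}/4\big)^3F_N(1)^2=c\,F_N(1)^2 .
\]
If $\pi(N_j)\le4s$, then $\pi(N_{j+1})\le s+16Ms^2+6M\chi\le4s$. If $f_j=F_{N_j'}(1)\ge s'$, then by \eqref{eq:k}
\[
f_{j+1}\ge1-\ee^{-cMf_j^2}\ge1-\ee^{-4f_j}\ge\min(2f_j,\tfrac12).
\]
Starting from Lemma~\ref{lem:seed}, we conclude that
\begin{equation}\label{eq:phases}
\pi(N_j)\le4s\ \text{ for all }j,\qquad F_{N_j'}(1)\ge\tfrac12\ \text{ for all large }j .
\end{equation}

Let $e$ be the first edge of the link from $y_1$ to $x_{\theta_0}$, and let $\tau$ be the connection time in Lemma~\ref{lem:edge}. The ball of radius $8uj+7u$ reduces to the cell $\langle\theta_0\rangle$ with its copies of $S$ replaced by $N_j,N_{j-1},N_{j-1}$. Apart from $e$, only $N_j$ and two chords leave $y_1$. Therefore
\[
\ex\,\ee^{-(1+2\alpha)\tau}\le\pr(\tau<\infty)\le4s+2\chi\le6s .
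\]
The ball of radius $8uj+5u$ reduces to the same cell with $N_j',N_{j-1}',N_{j-1}'$. Going round the hexagon through $D$, these three networks and two links, we find for large $j$ that
\[
\pr(\tau\le1)\ge\tfrac12\cdot\ee^{-5\alpha}\cdot\big(\tfrac12\big)^4\big(\ee^{-\alpha}/4\big)^2=c/4 .
\]
By \eqref{eq:k} this gives $\ex\,\ee^{-(1+2\alpha)\tau}\ge12s$. Lemma~\ref{lem:edge} now shows that the probability that $e$ opens does not converge along the balls of $B$.

\subsection{Passing to a Cayley graph}

Let $\Gamma_0$ be the kernel of the homomorphism $\Gamma\to\ZZ/3\ZZ$ that sends every $\theta_i$ to the same generator. It is torsion free, and hence free by the Kurosh subgroup theorem. It acts freely on the vertices of $B$ with finitely many orbits. Choose orbit representatives $v_1,\dots,v_n$.

Let $\Phi$ be the free product of $\Gamma_0$ with the free group on letters $w_1,\dots,w_n$. Identify the vertex $gv_i$ of $B$ with $gw_i\in\Phi$, and take the union of all left translates of $B$. The translates are indexed by $\Phi/\Gamma_0$, and each element of $\Phi$ lies in $n$ of them. The union is thus a locally finite graph on $\Phi$ that is invariant under left multiplication. Its identity component $G$ is a Cayley graph of a finitely generated subgroup of $\Phi$, and this subgroup is free.

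A cycle in the incidence graph between vertices and translates would give a relation
\[
(w_{i_1}^{-1}g_1w_{j_1})\cdots(w_{i_r}^{-1}g_rw_{j_r})=1,\qquad g_l\in\Gamma_0,\quad (g_l,j_l)\ne(1,i_l),\quad j_l\ne i_{l+1}.
\]
No letter $w_i^{\pm1}$ cancels in this word, so there is no such cycle. Hence $G$ consists of copies of $B$ glued in a tree at cut vertices. Regard the identity as the vertex $o$ of one copy. Balls of $G$ meet this copy in balls of $B$, and by Lemma~\ref{lem:cut} the rest of $G$ does not affect the process on it. This proves non-convergence along balls.

Every finite subgraph of $G$ lies in a graph made by repeatedly gluing octahedra, copies of $K_4$ and cycles along single edges or vertices. So $G$ is planar. Finally, repeat the construction without the chords. The octahedra become hexagons, and the tree-width is $3$. Intersecting the old balls with the new $B$ gives an exhaustion, for which all the estimates above hold with $\chi=0$. Extending it to an exhaustion of the new $G$ completes the proof. \qed

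\section{Proof of Theorem \ref{thm:none}}

If all edges of a network ring at almost the same time, PCF reduces to site percolation. We first arrange the contradiction in those terms, on a graph $K$ of unbounded degree. We then imitate $K$ by a graph of bounded degree.

\subsection{A site percolation network}

Let $Q$ be a network with a family of disjoint \emph{pairs} of non-terminal vertices, and let $J$ be a set of these pairs. In \emph{$(q,J)$-percolation} the terminals are open, and every other vertex is open with probability $q$. The states are independent, except that the two vertices of a pair in $J$ share one state.

\begin{lemma}\label{lem:gate}
For all $q,\varepsilon\in(0,1)$ there is such a network $Q$ with the following properties.
\begin{enumerate}
\item[(a)] For every $J$, with probability at least $1-\varepsilon$ the terminals are joined by an open path that may jump between the two vertices of any pair in $J$.
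\item[(b)] If $J$ contains all pairs, then with probability at least $1-\varepsilon$ no open path without jumps joins the terminals.
\end{enumerate}
Moreover, $Q$ remains planar when we add an edge between the terminals and an edge within each pair.
\end{lemma}

\begin{proof}
Choose $l$ with $p=q^l\le\frac12$. A \emph{diamond} has two ends and a pair $\{a,b\}$, and each end is joined to each of $a,b$ by a path with $l$ interior vertices. Given that its ends are open, the probability of crossing it is
\begin{align*}
f_0&=2qp^2-q^2p^4&&\text{if the pair is not in }J,\\
f_1&=q(2p-p^2)^2&&\text{if the pair is in $J$ and jumps are allowed},\\
f_2&=2qp^2-qp^4&&\text{if the pair is in $J$ and jumps are forbidden}.
\end{align*}
Since $f_1\ge\frac94qp^2$, we have $f_2<f_0<f_1$. Let $Q$ consist of $m$ parallel chains, each made of $k$ diamonds in series, where $m=\lceil q^{1-k}f_0^{-k}\log(1/\varepsilon)\rceil$. Then (a) fails with probability at most $\exp(-mq^{k-1}f_0^k)\le\varepsilon$. Part (b) fails with probability at most $mq^{k-1}f_2^k$, which tends to $0$ as $k\to\infty$.
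\end{proof}

The vertices of $K$ will be replaced by square grids, with the help of the next lemma.

\begin{lemma}\label{lem:box}
There are $\varepsilon_*\in(0,\frac13)$ and integers $m(\gamma)$, $\gamma>0$, with $\varepsilon_*^{m(\gamma)/3}\le\gamma$, for which the following holds. Given $\gamma_1,\dots,\gamma_r>0$, there is a square grid with disjoint intervals $I_1,\dots,I_r$ in this order on its bottom side, where $I_i$ has $m(\gamma_i)$ vertices, and with this property. If the vertices are independently good, each with probability at least $1-3\varepsilon_*$, then with probability at least $1-2\sum_i\gamma_i$ there is a \emph{core}: a connected set of good vertices that contains at least two thirds of each interval and meets every path between distinct intervals.
\end{lemma}

\begin{proof}
By monotonicity we may assume that all the probabilities equal $1-3\varepsilon_*$. For small $\varepsilon_*$, the Peierls argument \cite{G} gives two facts. A boundary vertex of the half-plane lies in an infinite good cluster with probability greater than $\frac23$. Rectangles of any fixed aspect ratio have good crossings with probability tending to $1$ as they grow. By the first fact and the ergodic theorem, we can take $m(\gamma)$ so large that, with probability at least $1-\gamma$, at least two thirds of $m(\gamma)$ consecutive boundary vertices lie in infinite good clusters.

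Divide a large grid into $2r+1$ vertical strips of equal width, and put $I_i$ at the bottom of strip $2i$. With probability tending to $1$, the grid has a good horizontal crossing and every odd strip has a good vertical crossing. These crossings lie in one good component of the grid, which separates the intervals. An infinite good path in the half-plane starting in $I_i$ must meet one of the crossings before it leaves the grid, so it starts in this component.
\end{proof}

\subsection{The graph}

Define $t_*$ by $\ee^{-\alpha t_*}=1-\varepsilon_*$.

\paragraph{Step 1: nesting.}
We build $K$ in levels. Level $0$ is a single pair of vertices, and $T_0=t_*$. Let $v_n$ denote the number of vertices of level at most $n$. Given the levels below $n$, choose $0<T_n<T_{n-1}/2$ and $\varepsilon_n>0$ with
\begin{equation}\label{eq:budget}
v_{n-1}(\alpha T_n+\varepsilon_n)\le2^{-n}/100 .
\end{equation}
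Let $Q_n$ be given by Lemma~\ref{lem:gate} with $q=\ee^{-\alpha T_n}$ and $\varepsilon=\varepsilon_n$. To every pair of level $n-1$, attach a copy of $Q_n$ with that pair as its terminals. The new vertices, edges and pairs have level $n$. The graph $K$ is connected, locally finite and planar. Put $t_n=t_*+T_n$, so that $t_n\downarrow t_*$.

\paragraph{Step 2: thickening.}
Choose $\gamma_f>0$ for the edges $f$ of $K$, with $\sum_f\gamma_f\le1/100$. Replace each vertex $v$ by a grid $R_v$ from Lemma~\ref{lem:box}, with an interval of size $m(\gamma_f)$ for each edge $f$ at $v$. Order the intervals according to a planar drawing of $K$. For each $f$, join its two intervals by a non-crossing perfect matching, whose edges we call the \emph{rungs} of $f$. Grids and rungs inherit their levels from $K$. The resulting graph $K'$ is planar, with degrees at most $4$.

\paragraph{Step 3: timing.}
For $n\ge0$, choose $0<\delta_n<T_{n+1}$ so that $2\alpha\delta_n$ times the number of vertices of $K'$ of level at most $n$ is at most $2^{-n}/100$. Note that $t_{n+1}<t_n-\delta_n$. Put $t(e)=t_*$ if $e$ is an edge of a grid, and $t(e)=t_n$ if $e$ is a rung of level $n$.

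Apply Lemma~\ref{lem:timed}(b) with $t_*$ and $\varepsilon_*$, which fixes a single value of $d$. Replace each edge $e$ of $K'$ by a timed network whose connection time $\tau_e$ satisfies
\[
\pr\big(\tau_e\le t(e)\big)\ge1-\varepsilon_*,\qquad \sum_e\pr\big(\tau_e\le t(e)-\delta_{\mathrm{level}(e)}\big)\le1/100 .
\]
This is our graph $G$. It is connected and planar, with degrees at most $4(d+1)$. We take the parameters $\ell$ unbounded. Then $G$ contains arbitrarily long paths of vertices of degree $2$, and so it is amenable.

\subsection{The contradiction}

Suppose that a PCF process on $G$ exists. Apply Lemma~\ref{lem:clocks} at time $0$, enumerating the vertices of $K'$ by level, and the interior of each network after its terminals. By Lemma~\ref{lem:subst} we may work on $K'$, with independent clocks $X_z$ and $\tau_e$.

Call a vertex $z$ of a grid \emph{good} if $X_z>t_*$ and the grid edges leaving $z$ upwards and to the right have $\tau_e\le t_*$. These events are independent, have probability at least $1-3\varepsilon_*$, and are determined at time $t_*$. Choose a core $W_v\subseteq R_v$ and a vertex $z_v\in W_v$ by a fixed rule. If there is no core, let $z_v$ be the first vertex of $R_v$. Let $\mathcal E$ be the event that the following all hold.
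\begin{enumerate}
\item[(E1)] Every edge $e$ of $K'$ has $\tau_e>t(e)-\delta_{\mathrm{level}(e)}$.
\item[(E2)] For each $n$, no clock of a vertex of $K'$ of level at most $n$ rings in $[t_*-\delta_n,t_*]\cup[t_n-\delta_n,t_n]$.
\item[(E3)] Every grid has a core, and every edge $f=vw$ of $K$ has a rung $e$ from $W_v$ to $W_w$ with $\tau_e\le t(e)$.
\item[(E4)] For each $n\ge1$, no $z_v$ of level less than $n$ freezes during $(t_*,t_n]$.
\end{enumerate}
Conditions (E1) and (E2) fail with probability at most $1/100$ and $2/100$. If the cores exist, at least a third of the rungs of $f$ join them. So (E3) fails with probability at most $5\sum_f\gamma_f$. Every warm vertex freezes at rate $\alpha$, so by \eqref{eq:budget} condition (E4) fails with probability at most $1/100$. Thus $\pr(\mathcal E)\ge9/10$.

On $\mathcal E$, the vertices of a grid of level $n$ are isolated in $K'$ until time $t_*-\delta_n$. From then until $t_*$, none of their clocks rings and no rung opens. Hence each core is warm and connected at time $t_*$, and afterwards it freezes as a whole. The cluster of a core of level at most $n$ has a leader of level at most $n$. So by (E2),
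\begin{equation}\label{eq:window}
\text{no core of level at most $n$ freezes during }[t_n-\delta_n,t_n].
\end{equation}

Call an edge $vw$ of $K$ of level $n$ \emph{active} if $W_v$ and $W_w$ are warm at time $t_n$. Call a pair of level $n$ \emph{joined} if its vertices are connected in $K$ by active edges of levels greater than $n$. The next lemma shows that edges of $K'$ which open later than scheduled make no difference.

\begin{lemma}\label{lem:coarse}
On $\mathcal E$, at every time in $[t_{n+1},t_n-\delta_n]$, two distinct cores of level $n$ lie in the same cluster if and only if they correspond to a joined pair.
\end{lemma}

\begin{proof}
By (E3), the cores at the ends of an active edge of level $j$ are connected at time $t_j$. So the cores of a joined pair of level $n$ are connected at time $t_{n+1}$.

Conversely, take an open path in $K'$ between two cores at time $t_n-\delta_n$, and cut it at its visits to cores. Consider a piece from $W_v$ to $W_w$ with $v\ne w$. Cores separate the intervals of their grids, so all rungs on this piece belong to one edge of $K$, which must be $vw$. By (E1) its level $j$ exceeds $n$, and the last edge of the piece to open did so after time $t_j-\delta_j$. At that moment $W_v$ and $W_w$ were in the clusters of the two ends of that edge, and so they were warm. By \eqref{eq:window}, $vw$ is active.

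The two vertices of level $n$ are therefore connected by active edges of levels greater than $n$. By the construction of $K$, this is possible only if they form a pair.
\end{proof}

For $n\ge1$, let $\mathcal A_n$ be the event that both of the following hold.
\begin{enumerate}
\item[(i)] Every pair of level $n-1$ is joined.
\item[(ii)] If every pair of level $n$ is joined, then no copy of $Q_n$ has its terminals connected by its own active edges.
\end{enumerate}

\begin{lemma}\label{lem:level}
We have $\pr(\mathcal E\setminus\mathcal A_n)\le2v_{n-1}\varepsilon_n+2\alpha T_{n+1}v_n$.
\end{lemma}

\begin{proof}
Let $J$ be the set of pairs $\{a,b\}$ of level $n$ for which $z_a$ and $z_b$ are connected at time $t_{n+1}$. On $\mathcal E$ these are exactly the joined pairs. Partition the vertices of $K$ of level $n$ into classes, namely the pairs in $J$ and singletons, and choose one vertex $z_v$ for each class.

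Apply Lemma~\ref{lem:clocks} afresh at time $t_{n+1}$, with an enumeration that begins with the chosen vertices. This is legitimate because the choice has finitely many possible values and is determined at that time. We obtain one clock $Y$ for each class, and given the past these are independent $\mathrm{Exp}(\alpha)$ variables. Declare a class open if $Y>T_n$. Conditionally on the past, this is $(\ee^{-\alpha T_n},J)$-percolation on each copy of $Q_n$. There are at most $v_{n-1}$ copies, so the conclusions of Lemma~\ref{lem:gate} hold in all of them outside an event of probability $2v_{n-1}\varepsilon_n$.

On $\mathcal E$, the chosen vertices are warm at time $t_{n+1}$, by (E4). By Lemma~\ref{lem:coarse} they stay in distinct clusters, and hence remain leaders, until time $t_n-\delta_n$. With \eqref{eq:window}, this shows that the cores of a class are warm at time $t_n$ exactly when $Y>T_n-T_{n+1}-\delta_n$. Outside an event of probability $2\alpha T_{n+1}v_n$, no $Y$ lies in $(T_n-T_{n+1}-\delta_n,T_n]$. The cores of the terminals are warm at time $t_n$, again by (E4). The active edges of level $n$ are then exactly those with two open ends. Parts (a) and (b) of Lemma~\ref{lem:gate} give (i) and (ii) respectively.
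\end{proof}

By \eqref{eq:budget}, the bounds in Lemma~\ref{lem:level} sum to at most $2/100$. So with positive probability $\mathcal E$ and all the $\mathcal A_n$ occur. On this event every pair of every level is joined, and yet no copy of any $Q_n$ is crossed by its own active edges.

Among all paths which witness that some pair is joined, choose a shortest one, and let $n-1$ be the level of its pair. The path cannot use only edges of level $n$. It must therefore enter the part of $K$ attached to some pair of level $n$ through one vertex of that pair, and leave through the other. This subpath is a strictly shorter witness, which is a contradiction. \qed

\end{document}
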